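\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G(n,p)}

\title{Almost-spanning universality in random graphs by backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Ferber, Nenadov and \v Skori\'c proved that, for fixed $\eps>0$ and
$\Delta\ge3$ and for $p\gg n^{-1/(\Delta-1)}\log^5n$, the random graph $\Gnp$
asymptotically almost surely contains all graphs with at most $(1-\eps)n$
vertices and maximum degree at most $\Delta$. We give a short proof, with a
smaller logarithmic factor, which consists of one application of Janson's
inequality and a greedy embedding with backtracking.
\end{abstract}

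\section{Introduction}

A graph is \emph{universal} for a family $\mathcal H$, or
\emph{$\mathcal H$-universal}, if each graph in $\mathcal H$ is isomorphic to
one of its subgraphs. This note is about the family $\mathcal H(n,\Delta)$ of
graphs whose order is at most $n$ and whose degrees are at most $\Delta$, and
about the values of $p$ for which the binomial random graph $\Gnp$ is
asymptotically almost surely (a.a.s.)\ universal for such a family.

Alon, Capalbo, Kohayakawa, R\"odl, Ruci\'nski and Szemer\'edi~\cite{ACKRRS}
proved that $p\gg(\log n/n)^{1/\Delta}$ suffices for the almost-spanning family
$\mathcal H((1-\eps)n,\Delta)$. At this density any $\Delta$ vertices have a
common neighbour, so it is feasible to embed a graph one vertex at a time.
Conlon, Ferber, Nenadov and \v Skori\'c~\cite{CFNS} were the first to improve
the exponent, showing that $p\gg n^{-1/(\Delta-1)}\log^5n$ is enough for
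$\Delta\ge3$. They split the graph to be embedded into three parts and treat
each differently. The bulk is embedded by a universality theorem of Ferber,
Nenadov and Peter~\cite{FNP}. A collection of short cycles is then inserted
using Janson's inequality and the hypergraph matching theorem of Aharoni and
Haxell~\cite{AH}, and the small components need a further application of
Janson's inequality. A greedy scheme of Conlon and Nenadov, which uses a
sequence of reserved vertex sets (see~\cite[Lemma~3.2]{FN}), gives an easier way
to embed the bulk, but it does not cover $\Delta$-regular components.

For the spanning family $\mathcal H(n,\Delta)$, Ferber and Nenadov~\cite{FN}
showed that $p\ge(\log^3n/n)^{1/(\Delta-1/2)}$ suffices. Very recently, Campos,
Morris, Morris and Riordan~\cite{CMMR} proved universality down to the
$2$-density threshold, and in particular for $p\ge n^{-2/(\Delta+2)+o(1)}$. This
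beats the bound of~\cite{CFNS} by a polynomial factor when $\Delta\ge5$. Their
argument becomes shorter for almost-spanning graphs, but it still rests on the
container theorem of Campos and Cheng~\cite{CC} and on the local lemma for
random injections.

Our purpose is to give a short and direct proof of the theorem of~\cite{CFNS}.
We prove it in the following form, which implies the original because
$6/(\Delta-1)\le3$.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$ and an integer $\Delta\ge3$. If
$p\gg(\log^6n/n)^{1/(\Delta-1)}$, then $\Gnp$ is a.a.s.\
$\mathcal H((1-\eps)n,\Delta)$-universal.
\end{theorem}

The only result we quote is Janson's inequality, and the proof has two ideas.
The first is to embed connected blocks of about $\log n$ vertices instead of
single vertices. A connected set of $b$ vertices meets at most $(\Delta-1)b+1$
edges, and for $b\ge\log n$ the one surplus edge costs only a constant factor
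per vertex. We can therefore expect to place a block even when all of its
neighbours have been placed, so the order of the blocks is irrelevant. The
second idea is to let the embedding get stuck. When a block cannot be placed, we
undo the neighbouring blocks and throw their images away for good. Different
failures then involve disjoint sets of vertices of the random graph, and Janson's
inequality shows that there cannot be many such failures.

Several ingredients have precedents. Applying Janson's inequality to many
disjointly rooted graphs at once, in order to find just one of them, is an idea
we take from the treatment of cycles in~\cite[Section~2.4]{CFNS}. Cutting a tree
into subtrees of comparable size is standard (see, for example,~\cite{AKS}). Our
way of discarding vertices resembles the depth-first search argument for long
paths of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}, and undoing embedding
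steps is also the basis of the roll-back method for expanders
(see~\cite{DKN}).

\subsection{Notation}

We write $e(F)$ for the number of edges of a graph $F$ and $F[S]$ for the
subgraph induced by a set $S$. The vertex set of $K_n$ and of $\Gnp$ is
$[n]=\{1,\dots,n\}$. Logarithms are to base $2$, and $a\gg b$ means that
$a/b\to\infty$. Throughout, $\eps$ and $\Delta$ are as in
Theorem~\ref{thm:main}, implicit constants may depend on them, and $n$ is
sufficiently large. We set
\[
 \ell=\lceil\log n\rceil,\qquad L=\Delta\ell,\qquad
 k=\left\lfloor\frac{\eps n}{2\Delta L^2}\right\rfloor .
\]

\section{Tools and preliminaries}

After recalling Janson's inequality, we define the blocks and establish the
single property of $\Gnp$ that the embedding needs.

\subsection{Probabilistic tools}

The form of Janson's inequality below combines Theorems~8.1.1 and~8.1.2
of~\cite{AS}.

\begin{theorem}[Janson's inequality]\label{thm:janson}
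Let $(J_\alpha)_{\alpha\in\mathcal I}$ be a finite non-empty family of subgraphs
of $K_n$, not necessarily distinct, each with $m\ge1$ edges. Put
\[
 \mu=|\mathcal I|\,p^m\qquad\text{and}\qquad
 \delta=\sum_{(\alpha,\beta)}p^{2m-e(J_\alpha\cap J_\beta)},
\]
where the sum is over all ordered pairs for which $J_\alpha$ and $J_\beta$ share
an edge, including those with $\alpha=\beta$. Then the probability that $\Gnp$
contains none of the $J_\alpha$ is at most $e^{-\mu^2/(2\delta)}$.
\end{theorem}

\subsection{Cutting a graph into blocks}

\begin{lemma}\label{lem:blocks}
The vertex set of a graph $H$ with maximum degree at most $\Delta$ can be
partitioned into sets, called \emph{blocks}, such that every block induces a
connected subgraph, has at most $L$ vertices, and either has at least $\ell$
vertices or is the vertex set of a component of $H$.
\end{lemma}

\begin{proof}
Start with the partition into components, and suppose that a part $B$ has more
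than $L=\Delta\ell$ vertices. Root a spanning tree of $H[B]$ at a leaf, so that
every vertex has at most $\Delta-1$ children. Let $T_v$ consist of $v$ and its
descendants, and choose $v$ as far from the root as possible with
$|T_v|\ge\ell$. Then $|T_v|\le1+(\Delta-1)(\ell-1)\le(\Delta-1)\ell$, so both
$T_v$ and $B\setminus T_v$ are connected sets of at least $\ell$ vertices.
Replace $B$ by these two sets and repeat.
\end{proof}

\subsection{Rooted pieces in random graphs}

The next definition describes a block together with the images of those of its
neighbours that are already embedded.

\begin{definition}\label{def:piece}
A \emph{piece} is a graph $F$ with maximum degree at most $\Delta$ whose vertex
set consists of a set $R\subseteq[n]$ of \emph{roots} and a set $B$ of
\emph{free vertices}, disjoint from $[n]$, such that
\begin{enumerate}[(i)]
\item $R$ is independent and every root has a neighbour in $B$,
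\item $F[B]$ is connected and $1\le|B|\le L$, and
\item $|B|\ge\ell$ or $R=\emptyset$.
\end{enumerate}
For $U\subseteq[n]\setminus R$ and an injection $f\colon B\to U$, let
$f(F)\subseteq K_n$ be obtained from $F$ by renaming each $v\in B$ as $f(v)$.
Given a graph $G$ on $[n]$, we say that $F$ \emph{fits into} $U$ if
$f(F)\subseteq G$ for some such $f$.
\end{definition}

\begin{lemma}\label{lem:density}
If $F$ is a piece and $S\subseteq B$ has size $s\ge1$, then
\[
 \text{\rm(a)}\quad e(F[S])\le(\Delta-1)(s-1),\qquad\qquad
 \text{\rm(b)}\quad e(F[S\cup R])\le(\Delta-1)s+s/\ell .
\]
\end{lemma}

\begin{proof}
Since $\Delta\ge3$, part (a) follows from $e(F[S])\le\binom s2\le2(s-1)$ when
$s\le4$, and from $e(F[S])\le\Delta s/2\le\frac23\Delta(s-1)$ when $s\ge4$.

If $R=\emptyset$, then (b) follows from (a), so assume that $|B|\ge\ell$. Let
$r$ be the number of edges of $F[B]$ which meet $S$. In the sum of the degrees
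of the vertices of $S$, each of these edges is either counted twice or is
counted once without belonging to $F[S\cup R]$. Hence
$e(F[S\cup R])\le\Delta s-r$. If $S\ne B$, then $r\ge s$: root a spanning tree
of $F[B]$ outside $S$ and take the edge from each vertex of $S$ to its parent.
If $S=B$, then $r\ge s-1\ge s-s/\ell$.
\end{proof}

\begin{lemma}\label{lem:fit}
If $p\gg(\log^6n/n)^{1/(\Delta-1)}$, then with probability $1-e^{-\omega(n)}$
the graph $G\sim\Gnp$ has the following property. Whenever $U\subseteq[n]$ has
size at least $\eps n/2$ and $F_1,\dots,F_k$ are pieces, not necessarily
distinct, whose root sets are disjoint from each other and from $U$, some $F_i$
fits into $U$.
\end{lemma}

\begin{proof}
A piece is determined by listing the neighbours of each free vertex. Up to
renaming free vertices, there are thus at most
$L(n+L+1)^{\Delta L}=e^{O(\log^2n)}$ pieces. As $k=O(n/\log^2n)$, there are
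$e^{O(n)}$ choices for $U,F_1,\dots,F_k$. It is therefore enough to show that
the conclusion fails for a fixed choice with probability $e^{-\omega(n)}$,
uniformly over all choices.

Write $B_i$ and $R_i$ for the sets of free vertices and roots of $F_i$, and let
$u=|U|$. A piece without edges fits trivially, so we may assume that each pair
$(|B_i|,e(F_i))$ lies in $[L]\times[\Delta L]$. By the pigeonhole principle, we
may also assume that $F_1,\dots,F_t$ all have $b$ free vertices and $m$ edges,
where
\[
 t=\left\lceil k/(\Delta L^2)\right\rceil=\Omega(n/\log^4n).
\]

We apply Theorem~\ref{thm:janson} to the graphs $f(F_i)$, indexed by the pairs
$(i,f)$ with $i\in[t]$ and $f\colon B_i\to U$ injective. Choose two indices
$(i,f)$ and $(j,g)$ independently and uniformly at random, and let $c$ be the
number of edges common to $f(F_i)$ and $g(F_j)$. By the definitions of $\mu$ and
$\delta$,
\[
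 \delta/\mu^2=\mathbb E\left[p^{-c}\,\mathbf 1_{c\ge1}\right].
\]
Note that $i=j$ with probability $1/t$. Let $S=\{v\in B_i:f(v)\in g(B_j)\}$. If
$|S|=s$, then $g$ sends some $s$ vertices of $B_j$ into $f(B_i)$, so
\[
 \Pr\bigl[\,|S|=s\mid i,j,f\,\bigr]\le\binom bs\left(\frac bu\right)^s
 \le\left(\frac{L^2}{u}\right)^s .
\]
Now suppose that $|S|=s$ and $c\ge1$.
\begin{itemize}
\item If $i=j$, then the common vertices of the two graphs form the set
$f(S)\cup R_i$, so $c\le e(F_i[S\cup R_i])$. In particular, $s\ge1$. Since
$p^{-1/\ell}\le n^{1/\ell}\le2$, Lemma~\ref{lem:density}(b) gives
$p^{-c}\le(2/p^{\Delta-1})^s$.
\item If $i\ne j$, then $R_i\cap R_j=\emptyset$ and the common vertices form the
set $f(S)$, so $c\le e(F_i[S])$. In particular, $s\ge2$, and
Lemma~\ref{lem:density}(a) gives $p^{-c}\le(1/p^{\Delta-1})^{s-1}$.
\end{itemize}
Put $x=2L^2/(up^{\Delta-1})$. Our assumptions on $p$ and $u$ give
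$x=o(1/\log^4n)$, and therefore
\[
 \frac{\delta}{\mu^2}\le\frac1t\sum_{s\ge1}x^s+\frac{L^2}{u}\sum_{s\ge2}x^{s-1}
 \le2x\left(\frac1t+\frac{L^2}{u}\right)
 =O\!\left(\frac{x\log^4n}{n}\right)=o\!\left(\frac1n\right).
\]
By Theorem~\ref{thm:janson}, the probability that no $F_i$ fits into $U$ is
$e^{-\omega(n)}$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We embed the blocks one at a time, in any order, and keep a list of the pieces
that fail to fit. Lemma~\ref{lem:fit} will show that the list stays short.

\vspace{3mm}\noindent
\textbf{Preparing the graphs $G$ and $H$.}
Let $G$ be a graph on $[n]$ with the property in Lemma~\ref{lem:fit}. It
suffices to show that $G$ contains every $H\in\mathcal H((1-\eps)n,\Delta)$. Fix
such an $H$, with vertex set disjoint from $[n]$, and partition it into blocks
by Lemma~\ref{lem:blocks}.

\vspace{3mm}\noindent
\textbf{Embedding the blocks.}
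At any moment, some of the blocks are \emph{placed}, and we have an embedding
$\varphi$ into $G$ of the subgraph of $H$ induced by their union. Each vertex of
$G$ is either \emph{occupied} (it lies in the image of $\varphi$),
\emph{discarded} or \emph{fresh}. Initially no block is placed, all vertices of
$G$ are fresh and the list is empty. We repeat the following step until all
blocks are placed or the list has length $k$.

Take any block $B$ which is not placed. Form a graph $F$ from $H[B]$ by adding
the root $\varphi(w)$ and the edge $\{v,\varphi(w)\}$ for every edge $\{v,w\}$
of $H$ with $v\in B$ and $w$ in a placed block. Then $F$ is a piece;
condition~(iii) holds because a block with fewer than $\ell$ vertices is a whole
component of $H$. There are two cases.
\begin{itemize}
\item \emph{Success.} If $F$ fits into the set of fresh vertices, by an
injection $f$, then extend $\varphi$ by $f$. The block $B$ is now placed and the
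vertices of $f(B)$ are occupied.
\item \emph{Failure.} Otherwise, append $F$ to the list. For each placed block
$B'$ which is joined to $B$ by an edge of $H$, discard the vertices of
$\varphi(B')$ and remove $B'$ from the domain of $\varphi$, so that $B'$ is no
longer placed.
\end{itemize}
A vertex can only change from fresh to occupied and from occupied to discarded.
Every step uses up a fresh vertex or lengthens the list, so the procedure stops.

\vspace{3mm}\noindent
\textbf{Bounding the number of failures.}
Suppose that the procedure stops with a list $F_1,\dots,F_k$, and let $U$ be the
set of vertices which are still fresh. A block is joined to at most $\Delta L$
other blocks, so each failure discards at most $\Delta L^2$ vertices. At most
$(1-\eps)n$ vertices are occupied, and hence
\[
 |U|\ge\eps n-k\Delta L^2\ge\eps n/2 .
\]
All roots of $F_i$ change from occupied to discarded at the $i$th failure. This
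happens to a vertex at most once, so the root sets of $F_1,\dots,F_k$ (some of
which may be empty) are disjoint from each other and from $U$. By the choice of
$G$, some $F_i$ fits into $U$. But every vertex of $U$ was fresh at the time of
the $i$th failure, so that step would have been a success.

This contradiction shows that the procedure stops with all blocks placed, and
then $\varphi$ is an embedding of $H$ into $G$. \qed

\section{Concluding remarks}

The procedure can be run inside any set $W\subseteq[n]$, with the vertices of
$W$ as the initial fresh vertices. Hence, for $p$ as in Theorem~\ref{thm:main},
with probability $1-e^{-\omega(n)}$ every induced subgraph $G[W]$ of $G\sim\Gnp$
is $\mathcal H(|W|-\eps n,\Delta)$-universal.

For $\Delta=3$, the exponent in Theorem~\ref{thm:main} is best possible, as
disjoint copies of $K_4$ show (see~\cite{CFNS}). For larger $\Delta$, the
threshold is conjectured to be $n^{-2/(\Delta+1)+o(1)}$ (see~\cite{CMMR}). We do
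not expect the present method to reach it. A block which induces a tree and
consists of $b$ vertices of degree $\Delta$ meets exactly $(\Delta-1)b+1$ edges.
If $p\le n^{-1/(\Delta-1)}$ and the images of all its neighbours are prescribed,
then the expected number of ways to place it is at most $p$.

\end{document}
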